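# Sharp Følner bounds for Sylvester rank functions on normal, triangular and Hopf extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Li proved that a Sylvester rank function preserved by an amenable normal ring extension extends to it as a limit along Følner modules. We strengthen their convergence theorem to a sharp two-sided inequality, valid at every finite stage and uniform in the rank function. The inequality also holds for extensions that are not normal, including crossed products by any amenable, stably finite Hopf algebra with bijective antipode. It yields continuity of the extension and a formula for the dimension of modules with no tiling hypothesis. We also answer Jiang and Li's question on weak quasitilings affirmatively.

## 1. Introduction

Rings are unital, modules are left modules, and *rank function* means Sylvester matrix rank function. A rank function is *faithful* if it is positive on all nonzero matrices. A ring is *stably finite* if $AB=I$ implies $BA=I$ for square matrices over it.

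Let $R\subseteq S$ be rings, where $R$ has invariant basis number. A *Følner system* is a family $\mathcal F$ of $R$-subbimodules of $S$ with the following properties.

* $\mathcal F$ contains $0$ and $R$, is closed under finite sums and products, and has union $S$.
* For $V\subseteq W$ in $\mathcal F$, the left module $W/V$ is free of finite rank. We write $|W|$ for the rank of $W$.
* For all $V\in\mathcal F$ and $\varepsilon>0$, some nonzero $W\in\mathcal F$ is *$(V,\varepsilon)$-invariant*, meaning that $|W+WV|\le(1+\varepsilon)|W|$.

We write $\lim_W$ for the limit as $W$ becomes more and more invariant.

Let $\operatorname{rk}$ be a rank function on $R$. For $A\in M_{n,m}(S)$ and $W,\widetilde W\in\mathcal F$ with $W^nA\subseteq\widetilde W^m$, let $\operatorname{rk}_W(A)$ be the rank of the matrix of right multiplication by $A$ from $W^n$ to $\widetilde W^m$. It does not depend on $\widetilde W$. Call $\operatorname{rk}$ *invariant* if $\operatorname{rk}_W(A)=|W|\operatorname{rk}(A)$ for all $W$ and all matrices $A$ over $R$.

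Following Jiang and Li [JL], call $\mathcal F$ *normal* if it is closed under intersections, each $V\subseteq W$ in $\mathcal F$ has a complement in $W$ belonging to $\mathcal F$, and there is a multiplicative set $\mathcal U$ of non-zero-divisors $g$ with $gR=Rg$ such that:

* each $W\in\mathcal F$ has a basis in $\mathcal U$, and $Rg\in\mathcal F$ for $g\in\mathcal U$;
* $\{x\in S:xg\in W\}\in\mathcal F$ whenever $g\in\mathcal U$, $W\in\mathcal F$ and $W\subseteq Sg$.

An automorphism of $R$ is *isometric* if it preserves $\operatorname{rk}$. An *isometry* is a non-zero-divisor $u\in S$ with $ur=\tau(r)u$ for all $r\in R$, where $\tau$ is an isometric automorphism.

### Previous results

Suppose $\mathcal F$ is normal and $\mathcal U$ consists of isometries. The main theorem of [JL] says that $\operatorname{rk}_W(A)/|W|$ converges to its infimum $\operatorname{rk}_{\mathcal F}(A)$. No rate is given. Under an additional *weak quasitiling property*, Jiang and Li show that $\operatorname{rk}\mapsto\operatorname{rk}_{\mathcal F}$ is continuous and identify the associated dimension of modules [JL, Theorems 1.2 and 8.3]. They leave continuity open in general, and ask whether weak quasitiling always holds [JL, Question 7.6].

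To my knowledge, these remain the best general results. The closest later work is the following.

* Bai and Liang [BL] reprove the addition formula for group rings within a broader theory of length functions.
* Bachner [Bac] develops linear monotilings for finitely generated amenable algebras without zero-divisors over a field.
* Bartholdi [Bar] proves that amenable *cocommutative* Hopf algebras have Følner subcoalgebras.

### New results

We consider three situations.

**(N) Normal extensions.** $\mathcal F$ is normal and $\mathcal U$ consists of isometries. This is exactly the hypothesis of [JL, Theorem 1.1].

**(T) Triangular extensions.** The rank function is invariant, and
$$\lim_W |WV|/|W|=1\quad\text{for every nonzero }V\in\mathcal F.\tag{D}$$
Moreover, every $W\in\mathcal F$ has a basis $g_1,\dots,g_p$ such that each $W_i=\bigoplus_{j\le i}Rg_j$ belongs to $\mathcal F$ and, for each $i$:

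* $g_ir\in\sigma_i(r)g_i+W_{i-1}$ for all $r\in R$, where $\sigma_i$ is an isometric automorphism;
* for every $V\in\mathcal F$ there is an isometry $u$ with $u\{v\in V:g_iv\in W_{i-1}V\}\in\mathcal F$.

**(H) Hopf crossed products.** $H$ is a stably finite Hopf algebra with bijective antipode over a field $k$. It is amenable as an algebra: for every finite-dimensional subspace $V$ and $\varepsilon>0$, some finite-dimensional $U\neq0$ satisfies $\dim(U+UV)\le(1+\varepsilon)\dim U$. The ring $S=R\#_\chi H$ is a crossed product with invertible cocycle $\chi$. The family $\mathcal F$ consists of the modules $R\#C$, where $C$ is a finite-dimensional left coideal ($\Delta C\subseteq H\otimes C$). The rank function is invariant.

In (H), we prove that $\mathcal F$ is a Følner system. We also show that invariance is necessary for $\operatorname{rk}$ to have any extension to $S$. It is automatic for $S=R\otimes H$.

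**Theorem A.** *In each of (N), (T) and (H), there is a rank function $\operatorname{rk}_{\mathcal F}$ on $S$ that extends $\operatorname{rk}$ and has the following properties.*

1. *For $A\in M_{n,m}(S)$ and all nonzero $W,\widetilde W\in\mathcal F$ with $W^nA\subseteq\widetilde W^m$,*
$$\frac{\operatorname{rk}_W(A)}{|\widetilde W|}\ \le\ \operatorname{rk}_{\mathcal F}(A)\ \le\ \frac{\operatorname{rk}_W(A)}{|W|}.$$
*In particular, if $\operatorname{rk}$ is faithful, so is $\operatorname{rk}_{\mathcal F}$.*

2. *If $A$ has entries in $V\in\mathcal F$ and $W$ is $(V,\varepsilon)$-invariant, then*
$$0\le\frac{\operatorname{rk}_W(A)}{|W|}-\operatorname{rk}_{\mathcal F}(A)\le\varepsilon\operatorname{rk}_{\mathcal F}(A)\le\varepsilon\min(n,m).$$
*Thus $\operatorname{rk}_W(A)/|W|$ converges to its infimum uniformly in $\operatorname{rk}$, and $\operatorname{rk}\mapsto\operatorname{rk}_{\mathcal F}$ is affine and continuous.*

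3. *Let $\dim(\cdot|\cdot)$ and $\dim_{\mathcal F}(\cdot|\cdot)$ be the bivariant module rank functions of $\operatorname{rk}$ and $\operatorname{rk}_{\mathcal F}$. For every $S$-module $N$ and finitely generated $R$-submodule $M\subseteq N$,*
$$\dim_{\mathcal F}(SM|N)=\lim_W\frac{\dim(WM|N)}{|W|}=\inf_{W\ne0}\frac{\dim(WM|N)}{|W|}.$$

Already in case (N), this makes [JL, Theorem 1.1] quantitative and removes the tiling hypothesis from [JL, Theorems 1.2 and 8.3]. For group crossed products and ranks coming from $C^*$-traces, the inequalities in (1) occur in the proof of [JL, Theorem 1.3].

The bounds are sharp. The upper bound in (1) is attained by $A=1$. For the lower bound, take $S=kG$ with $G$ a nontrivial finite group, $A=\sum_{g\in G}g$, $\widetilde W=S$, and $W$ spanned by all but one element of $G$. This example also attains the relative error $\varepsilon=1/(|G|-1)$ in (2).

**Theorem B.** *Let $H$ be a Hopf algebra with bijective antipode over any field.*

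1. *Suppose $H$ is stably finite. For every finite-dimensional subcoalgebra $V$ and finite-dimensional subspace $U\ne0$, there is a finite-dimensional subcoalgebra $C\neq0$ with*
$$\dim(CV)/\dim C\le\dim(UV)/\dim U.$$
2. *If $H$ is amenable, then it is stably finite if and only if it has a faithful rank function.*

Part (1) extends Bartholdi's theorem for the regular module to non-cocommutative Hopf algebras.

Stable finiteness is necessary in (H), since Theorem A(1) for $k\subseteq H$ produces a faithful rank function. It is automatic for Noetherian algebras, and for amenable cocommutative Hopf algebras by Remark 5.3. I do not know whether it is automatic for all amenable Hopf algebras.

**Theorem C.** *Every right amenable normal extension has the weak quasitiling property.*

This answers [JL, Question 7.6]. Its proof is independent of Theorems A and B.

## 2. Preliminaries

Every rank function corresponds to a unique bivariant module rank function, with $\operatorname{rk}(B)=\dim(R^nB|R^m)$ [Li]. For submodules $X,Y$ of a module $E$, write
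$$d_E(X;Y)=\dim\big((X+Y)/Y\,\big|\,E/Y\big),\qquad d_E(X)=d_E(X;0).$$
We use the following properties; see [Li] and [JL, Definition 2.2, Theorem 2.3, Lemma 5.7].

* **(F1)** $d_E(X+X';Y)=d_E(X';Y)+d_E(X;X'+Y)$.
* **(F2)** Let $f:E\to E'$ be linear, or semilinear for an isometric automorphism. If $f(Y)\subseteq Y'$ and $X'\subseteq f(X)+Y'$, then $d_{E'}(X';Y')\le d_E(X;Y)$.
* **(F3)** For finitely generated $X$, we have $d_E(X;Y)=\inf_L d_E(X;L)$ and $d_E(X)=\inf_{E'}d_{E'}(X)$. Here $L\subseteq Y$ and $X\subseteq E'\subseteq E$, with $L$ and $E'$ finitely generated.
* **(F4)** $d$ is additive under direct sums. If $X$ is generated modulo $Y$ by $n$ elements, then $d_E(X;Y)\le n$.

We omit the subscript when $E=S^m$. This module is the directed union of the free modules $W^m$, and each of these is a direct summand of the larger ones. So for finitely generated $X\subseteq W^m$, the number $d(X)$ can be computed in $W^m$. In particular, if the rows of $A$ generate the $R$-module $X$, then $\operatorname{rk}_W(A)=d(WX)$.

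Assume that $\operatorname{rk}$ is invariant. Fix an ultrafilter $\omega$ on $\mathcal F\setminus\{0\}$ that contains the set of $(V,\varepsilon)$-invariant members for every $V$ and $\varepsilon$. Following [AOP] and [JL, §4], put
$$\operatorname{rk}_\omega(A)=\lim_{W\to\omega}\operatorname{rk}_W(A)/|W|.$$
This is a rank function on $S$ extending $\operatorname{rk}$. Indeed, each $\operatorname{rk}_W/|W|$ satisfies all the axioms except possibly $\operatorname{rk}(AB)\le\operatorname{rk}(B)$. That axiom holds in the limit, because for $A\in M_{n,m}(V)$,
$$\operatorname{rk}_W(AB)\le\operatorname{rk}_{W+WV}(B)\le\operatorname{rk}_W(B)+m(|W+WV|-|W|).$$

Let $D$ be the analogue of $d$ for $\operatorname{rk}_\omega$. By (F1), for finitely generated $R$-submodules $M,L\subseteq S^m$,
$$D(SM;SL)=\lim_{W\to\omega}d(WM;WL)/|W|.\tag{2.1}$$

## 3. Reduction to a Shearer-type inequality

Consider the following condition.

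**(Sh)** For all nonzero $V,W\in\mathcal F$ there are finitely many $t_j\ge0$ and $V_j\in\mathcal F$, with $|V_j|<|V|$ and $\sum_jt_j(|V|-|V_j|)=|WV|$, such that
$$d(WVM;WL)\le\sum_jt_j\big(d(VM;L)-d(V_jM;SL)\big)$$
for all $m$ and all finitely generated $R$-submodules $M,L\subseteq S^m$.

**Proposition 3.1.** *If $\operatorname{rk}$ is invariant and (D) and (Sh) hold, then the conclusions of Theorem A hold with $\operatorname{rk}_{\mathcal F}=\operatorname{rk}_\omega$.*

*Proof.* Let $K\subseteq S^m$ be an $S$-submodule, and let $M\subseteq S^m$ be an $R$-submodule with $n$ generators. We claim that
$$d(VM;K)\ge|V|\,D(SM;K)\qquad\text{for all }V\in\mathcal F.\tag{3.1}$$
The argument is a relative version of the minimal-counterexample argument in [JL, Lemma 6.3].

Put $c=D(SM;K)$, and let $V$ be a counterexample of least rank. Then $V\ne0$. By (F3), there is a finitely generated $R$-submodule $L\subseteq K$ with $c':=d(VM;L)/|V|<c$. For the modules $V_j$ in (Sh), minimality gives
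$$d(V_jM;SL)\ge d(V_jM;K)\ge c'|V_j|.$$
Hence $d(WVM;WL)\le c'|WV|$ for every nonzero $W$. The module $(W+WV)M$ is generated modulo $WVM$ by $n(|W+WV|-|WV|)$ elements. Therefore
$$d(WM;WL)\le c'|WV|+n(|W+WV|-|WV|).$$
Divide by $|W|$ and use (D) and (2.1). This gives $D(SM;SL)\le c'$. But $SL\subseteq K$ gives $D(SM;SL)\ge c$, a contradiction. This proves (3.1).

*Part (1).* Apply (3.1) with $K=0$ and $M$ generated by the rows of $A$. This gives the upper bound. Next take $K=S^nA$, $M=R^m$ and $V=\widetilde W$. Then
$$|\widetilde W|(m-\operatorname{rk}_\omega A)\le d(\widetilde W^m;S^nA)\le d(\widetilde W^m;W^nA)=m|\widetilde W|-\operatorname{rk}_W(A),$$
which is the lower bound. Taking $W=R$ in the lower bound proves the statement on faithfulness.

*Part (2).* Apply (1) with $\widetilde W=W+WV$. For fixed $W$ and $A$, the function $\operatorname{rk}\mapsto\operatorname{rk}_W(A)$ is evaluation at a fixed matrix. So $\operatorname{rk}\mapsto\operatorname{rk}_{\mathcal F}(A)$ is a uniform limit of continuous affine functions. It also follows that (2.1) holds with $\lim_W$ in place of the ultralimit.

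*Part (3).* Let $N'\subseteq N$ be a finitely generated $S$-submodule containing $M$. Write $N'=S^m/K$, and lift $M$ to a finitely generated $R$-submodule $M'\subseteq S^m$. By (3.1),
$$\dim(WM|N')\ge|W|\dim_{\mathcal F}(SM|N')\ge|W|\dim_{\mathcal F}(SM|N).$$
Taking the infimum over $N'$ gives $\dim(WM|N)\ge|W|\dim_{\mathcal F}(SM|N)$.

Conversely, $\dim(WM|N)\le d(WM';WL)$ for every finitely generated $R$-submodule $L\subseteq K$. Hence
$$\limsup_W\dim(WM|N)/|W|\le D(SM';SL).$$
By (F3), the infimum of the right side over $L$, and then over $N'$, is $\dim_{\mathcal F}(SM|N)$. ∎

## 4. Normal and triangular extensions

First, (N) implies (T). Take a basis $g_1,\dots,g_p$ of $W$ in $\mathcal U$. For $A$ over $R$ we have $\operatorname{rk}_W(A)=\sum_i\operatorname{rk}(\sigma_i(A))$, so $\operatorname{rk}$ is invariant. A nonzero $V$ contains some $v\in\mathcal U$, and $|WV|\ge|Wv|=|W|$ gives (D). Finally,
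$$g_i\{v\in V:g_iv\in W_{i-1}V\}=g_iV\cap W_{i-1}V\in\mathcal F.$$

Class (T) is strictly larger. Let $S=R[x;\sigma,\delta]$ be an Ore extension, with $\sigma$ an isometric automorphism. Let $\mathcal F$ consist of the modules $P_e$ of polynomials of degree less than $e$, and suppose $\operatorname{rk}$ is invariant. For $g_i=x^{i-1}$ and $V=P_e\neq0$, the set $\{v\in V:g_iv\in W_{i-1}V\}$ is $0$ or $P_{e-1}$. So (T) holds. In characteristic zero, the example $k(t)[x;d/dt]$ has no normalizing elements outside $k(t)$.

**Proposition 4.1.** *(T) implies (Sh).*

*Proof.* Put $V_i'=\{v\in V:g_iv\in W_{i-1}V\}$, and choose isometries $u_i$ with $V_i:=u_iV_i'\in\mathcal F$. Then $V_i'$ is free of rank $|V_i|$. Multiplication by $g_i$ induces a $\sigma_i$-semilinear bijection $V/V_i'\to W_iV/W_{i-1}V$. Hence
$$\sum_{i=1}^p(|V|-|V_i|)=|WV|,$$
and $|V_i|<|V|$ unless $V_i'=V$.

Put $X=VM+L$, and choose $P\in\mathcal F$ with $X\subseteq F:=P^m$. The free module $E=W\otimes_RF$ is filtered by the direct summands $E_i=W_i\otimes_RF$. Let $\widetilde X\subseteq E$ be the image of $W\otimes_RX$. If we identify $F$ with $R^q$ and $X$ with $R^nB$, then $\widetilde X=W^nB\subseteq W^q$. So invariance gives $d_E(\widetilde X)=p\,d(X)$.

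Let $\mu:E\to S^m$ be multiplication, and put
$$Z=\widetilde X\cap\mu^{-1}(WL),\qquad Z_i=Z\cap E_i.$$
By (F2) and (F1),
$$d(WVM;WL)\le d_E(\widetilde X;Z)=p\,d(X)-\sum_id_E(Z_i;Z_{i-1}).\tag{4.1}$$

The map $x\mapsto g_i\otimes x$ is a $\sigma_i$-semilinear bijection $F\to E_i/E_{i-1}$. Precomposing its inverse with a projection $E\to E_i$ and the quotient map gives a semilinear map $f_i:E\to F$ that kills $Z_{i-1}$.

We claim that $f_i(Z_i)\supseteq L+V_i'M$. For $l\in L$ we have $g_i\otimes l\in Z_i$. For $v\in V_i'$ and $x\in M$, write $g_iv=\sum_\alpha w_\alpha v_\alpha$ with $w_\alpha\in W_{i-1}$ and $v_\alpha\in V$. Then
$$g_i\otimes vx-\sum_\alpha w_\alpha\otimes v_\alpha x$$
belongs to $Z_i$ and is mapped to $vx$. This proves the claim.

By (F2), $d_E(Z_i;Z_{i-1})\ge d(L+V_i'M)$. Thus (4.1) gives
$$d(WVM;WL)\le\sum_i\big(d(VM;L)-d(V_i'M;L)\big).$$
The terms with $V_i'=V$ vanish. For the others, apply (F2) to left multiplication by $u_i$ to get $d(V_i'M;L)\ge d(V_iM;SL)$. This is (Sh), with all weights equal to $1$. ∎

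Theorem A is now proved in cases (N) and (T).

## 5. Hopf algebras

Comodules need not have flags with one-dimensional quotients, so a different argument is needed. We use the noncommutative rank theorem ([FR]; see [IQS, Theorem 1.5 and Corollary 1.7] for arbitrary fields):

> Let $\mathcal B\subseteq\operatorname{Hom}_k(V,Z)$ be a linear space of maps between finite-dimensional spaces. If $\dim\mathcal BU\ge\dim U$ for every subspace $U\subseteq V$, then for some $n\ge1$ an element of $M_n(\mathcal B)$ is injective as a map $V^n\to Z^n$.

This rectangular form follows from the square form by padding with zeros.

For a linear map $W\otimes V\to Z$ of finite-dimensional spaces, write $WU$ for the image of $W\otimes U$. A matrix in $M_{b,a}(W)$ then defines a map $V^a\to Z^b$ on column vectors.

**Lemma 5.1.** *Suppose $\dim WU\ge\lambda\dim U$ for all $U\subseteq V$. Let $a\geq 0$ and $b\geq 1$ be integers with $a\le\lambda b$. Then for some $n\geq1$, a matrix in $M_{nb,na}(W)$ is injective on $V^{na}$.*

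*Proof.* Let $\widetilde U\subseteq V^a$, and let $U$ be the span of all coordinates of its elements. Then $M_{b,a}(W)\widetilde U=(WU)^b$ has dimension at least $a\dim U\ge\dim\widetilde U$. Apply the theorem. ∎

The next lemma says that a Harder–Narasimhan filtration, defined by linear algebra alone, consists of subcomodules. The use of stable finiteness to prove structural results for Hopf algebras follows Skryabin [Skr].

**Lemma 5.2.** *Let $H$ be a stably finite Hopf algebra, and let $W\otimes V\to Z$ be a morphism of finite-dimensional left $H$-comodules. There are subcomodules $0=V_0\subsetneq\dots\subsetneq V_p=V$ and matrices $T_j\in M_{b_j,a_j}(W)$ such that:*

* *$T_j$ induces a bijection $(V_j/V_{j-1})^{a_j}\to(WV_j/WV_{j-1})^{b_j}$;*
* *the numbers $\lambda_j=a_j/b_j\ge0$ are strictly increasing.*

*The filtration can be chosen to depend only on the underlying linear map.*

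*Proof.* Assume $V\ne0$. Let $\lambda$ be the minimum of $\dim WU/\dim U$ over nonzero subspaces $U\subseteq V$, and choose a minimizer $U$ of largest dimension. Lemma 5.1 supplies a matrix that gives a bijection $U^a\to(WU)^b$ with $a/b=\lambda$. If $U=V$, we are done. Otherwise, maximality gives
$$\lambda':=\min_{U'\supsetneq U}\frac{\dim(WU'/WU)}{\dim(U'/U)}>\lambda.$$
It suffices to show that $U$ is a subcomodule. We can then set $V_1=U$ and continue with $W\otimes(V/U)\to Z/WU$.

We first find integers $a,b$ with $a=\lambda b$, a matrix $T\in M_{b,a}(W)$ and a column $t\in W^b$ such that both maps
$$T:V^a\to Z^b,\qquad (T\ \ t):(V/U)^{a+1}\to(Z/WU)^b\tag{5.1}$$
are injective. Start with $a=\lambda b$ and $a+1\le\lambda'b$. On $M_{nb,n(a+1)}(W)$, consider two Zariski open conditions: the first $na$ columns are injective on $V^{na}$, and the whole matrix is injective from $(V/U)^{n(a+1)}$ to $(Z/WU)^{nb}$. By Lemma 5.1 and block sums, both open sets are nonempty for a common $n$. They therefore have a common point over a finite extension $k'$ of $k$. Restricting scalars gives a common point over $k$, with $n$ replaced by $n[k':k]$. Renaming the sizes and discarding surplus columns gives (5.1).

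Write $\kappa$ for the antipode and $v\mapsto v_{-1}\otimes v_0$ for coactions. The map
$$\theta_V:H\otimes V\to H\otimes V,\qquad h\otimes v\mapsto hv_{-1}\otimes v_0,$$
is an automorphism of left $H$-modules, with inverse $h\otimes v\mapsto h\kappa(v_{-1})\otimes v_0$. Define $\theta_Z$ in the same way, and put
$$X=\theta_V(H\otimes U),\qquad Y=\theta_Z(H\otimes WU).$$
These are free direct summands of ranks $\dim U$ and $\dim WU$.

Let $w\in W$ act on the second tensor factor. For $u\in U$,
$$w\,\theta_V(1\otimes u)=u_{-1}\otimes wu_0=\kappa(w_{-1})\,\theta_Z(1\otimes w_0u)\in Y.$$
Hence $wX\subseteq Y$, and so $T(X^a)\subseteq Y^b$.

The map $T:H\otimes V^a\to H\otimes Z^b$ is a split injection, and $X^a$ is a direct summand of its domain. Thus $T:X^a\to Y^b$ is a split injection between free modules of the same finite rank. By stable finiteness it is onto.

Given $x\in X$, we can therefore write $tx=Tx'$ with $x'\in X^a$. Reduce modulo $H\otimes(WU)^b$. Injectivity of the second map in (5.1) forces $x\in H\otimes U$. Taking $x=\theta_V(1\otimes u)$ shows that $U$ is a subcomodule. ∎

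Put $\lambda_0=0$ and $t_j=\lambda_{j+1}-\lambda_j\ge0$ for $0\le j<p$. Let $U\subseteq V$ be any subspace. Since $T_j$ is injective on $(V_j/V_{j-1})^{a_j}$, the image of $W(U\cap V_j)$ in $WV_j/WV_{j-1}$ has dimension at least $\lambda_j\dim\big((U\cap V_j)/(U\cap V_{j-1})\big)$. Equality holds for $U=V$. Summation by parts gives
$$\dim WV=\sum_jt_j\dim(V/V_j),\qquad \dim WU\ge\sum_jt_j\dim\big(U/(U\cap V_j)\big).\tag{5.2}$$

### Proof of Theorem B(1)

We follow Bartholdi's density argument [Bar], with (5.2) replacing his use of cocommutativity.

For $t>0$, consider the function $C\mapsto\dim(U\cap C)-t\dim C$ on finite-dimensional subcoalgebras. Its maximizers lie in any subcoalgebra containing $U$. It is supermodular, so it has a largest maximizer $C_t(U)$. The maximum value is piecewise linear in $t$. It equals $\dim U$ at $t=0$ and $0$ at $t=1$, and its derivative is $-\dim C_t(U)$ outside a finite set. Thus
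$$\int_0^1\dim C_t(U)\,dt=\dim U.\tag{5.3}$$

Put $C=C_t(U)$ and $C'=C_t(UV)$. We claim that $CV\subseteq C'$. Consider
$$V\otimes C\to Z:=(CV+C')/C',\qquad v\otimes c\mapsto cv+C'.$$
This is a morphism of left comodules over each of the stably finite Hopf algebras $H^{\mathrm{op}}$ and $H^{\mathrm{op,cop}}$. So the filtration of $C$ in Lemma 5.2 consists of subspaces that are both left and right coideals, that is, of subcoalgebras.

Let $U_0=U\cap C$. Since $C$ is a maximizer, $\dim\big(U_0/(U_0\cap B)\big)\ge t\dim(C/B)$ for every subcoalgebra $B\subseteq C$. By (5.2), the image of $U_0V$ in $Z$ has dimension at least $t\dim Z$. Hence
$$\dim\big(UV\cap(CV+C')\big)-\dim(UV\cap C')\ge t\dim Z.$$
So $CV+C'$ is also a maximizer for $UV$, which proves the claim.

By (5.3) for $U$ and $UV$, there is a $t$ with $C_t(U)\ne0$ and $\dim C_t(UV)/\dim C_t(U)\le\dim UV/\dim U$. The subcoalgebra $C_t(U)$ is as required. ∎

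### Proof of Theorem A in case (H)

We recall the structure of a crossed product [Mon, Chapter 7]. As a left $R$-module, $S=R\otimes H$. The map $\gamma(h)=1\#h$ is convolution invertible, and
$$\gamma(h)r=(h_1\cdot r)\gamma(h_2),\qquad\gamma(h)\gamma(h')=\chi(h_1,h_1')\gamma(h_2h_2').$$
The map $\rho:S\to S\otimes H$ given by $\rho(r\gamma(h))=r\gamma(h_1)\otimes h_2$ is an algebra homomorphism.

For a finite-dimensional left coideal $C$, the module $S_C=R\gamma(C)$ is therefore a bimodule, free on the left of rank $\dim C$. Invertibility of $\chi$ gives $S_CS_{C'}=S_{CC'}$. Every finite subset of $H$ lies in a finite-dimensional subcoalgebra. So Theorem B(1), applied to subcoalgebras containing $1$, shows that $\mathcal F$ is a Følner system.

*Verification of (D).* The counit $\epsilon_H$ does not vanish on a nonzero left coideal $V$, and $\epsilon_H(v)1=\kappa(v_1)v_2\in HV$. Hence $1\in V'V$ for some finite-dimensional left coideal $V'$. Then $W\subseteq(W+WV')V$, so
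$$\dim W\le\dim WV+\dim V\cdot\big(\dim(W+WV')-\dim W\big).$$
This gives (D).

*Untwisting.* Let $\operatorname{rk}'$ be any rank function on $S$ extending $\operatorname{rk}$, for example $\operatorname{rk}_\omega$. Regard $\widehat E=(S\otimes H)^m$ as an $S$-module through the first factor, and let $\widehat d$ be the function on its submodules defined by $\operatorname{rk}'$. The algebra $H$ acts $S$-linearly on $\widehat E$ by left multiplication in the second factor.

The $S$-linear map $s\otimes h\mapsto s\gamma(h_1)\otimes h_2$ is invertible on $S\otimes C$; its inverse uses the convolution inverse of $\gamma$. Thus $\rho$ carries an $R$-basis of $S_C$ to an $S$-basis of $S\otimes C$. For a finitely generated $R$-submodule $X\subseteq S^m$, put $\widehat X=S\rho(X)\subseteq\widehat E$. Then
$$\widehat d(\widehat X)=d(X),\qquad\widehat{X+Y}=\widehat X+\widehat Y,\qquad\widehat{S_CX}=C\widehat X.\tag{5.4}$$
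The first identity holds because $X$ and $\widehat X$ have the same matrix of generators in these bases. The last holds because $S\rho(S_C)=S\otimes C$.

For $X=R^nA\subseteq R^m$, (5.4) gives $\operatorname{rk}_{S_C}(A)=\dim C\cdot\operatorname{rk}(A)$. So invariance is necessary for an extension $\operatorname{rk}'$ to exist, as claimed in the introduction.

*Verification of (Sh).* Apply Lemma 5.2 to the multiplication map $W\otimes V\to WV$ of two left coideals. We have $(WV_j)^{b_j}=T_j(V_j^{a_j})+(WV_{j-1})^{b_j}$. Applying (F2) and (F4) to the $S$-linear map $T_j:\widehat E^{a_j}\to\widehat E^{b_j}$ gives
$$\widehat d\big(WV_j\widehat M;\,WV_{j-1}\widehat M+W\widehat L\big)\le\lambda_j\,\widehat d\big(V_j\widehat M;\,V_{j-1}\widehat M+\widehat L\big).$$
Put $\varphi_j=d(S_{V_j}M;L)$. Summing over $j$ and using (F1) and (5.4), we obtain
$$d(S_WS_VM;S_WL)\le\sum_{j=1}^p\lambda_j(\varphi_j-\varphi_{j-1})=\sum_{j=0}^{p-1}t_j(\varphi_p-\varphi_j).$$
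Since $\varphi_j\ge d(S_{V_j}M;SL)$, this and (5.2) give (Sh). Proposition 3.1 completes the proof. ∎

### Proof of Theorem B(2)

If $H$ is stably finite, Theorem A(1) for $k\subseteq H$ gives a faithful rank function. Conversely, suppose $AB=I_n$. Then $BA$ is an idempotent of rank $n$, so the complementary idempotent $I_n-BA$ has rank $0$. If the rank function is faithful, $BA=I_n$. ∎

**Remark 5.3.** Suppose $H$ is pointed and its finite-dimensional left coideals form a Følner system. Then $k\subseteq H$ satisfies (T). Indeed, the proof of (D) above applies, and every coideal has a flag of coideals with one-dimensional quotients. The kernel of the comodule map $(W_i/W_{i-1})\otimes V\to W_iV/W_{i-1}V$ corresponds to a subcomodule of $V$, because grouplike elements are invertible. So $H$ has a faithful rank function and is stably finite.

A cocommutative Hopf algebra becomes pointed over $\bar k$. Together with Bartholdi's theorem, this shows that every amenable cocommutative Hopf algebra is covered by (H).

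## 6. Quasitilings

Let $(\mathcal F,\mathcal U)$ be normal. Tiles $T_1,\dots,T_l\in\mathcal F$ *$\varepsilon$-quasitile* $W$ if there are finite sets of centres $C_j\subseteq\mathcal U\cap W$ and subtiles $T_{j,c}\subseteq T_j$ in $\mathcal F$, for $c\in C_j$, such that:

* $|T_{j,c}|\ge(1-\varepsilon)|T_j|$;
* the modules $cT_{j,c}$ are independent;
* $\sum_{j,c}cT_j$ is contained in $W$ and has rank at least $(1-\varepsilon)|W|$.

The *weak quasitiling property* says that, for every $V$ and $0<\varepsilon<1$, there is a finite family of $(V,\varepsilon)$-invariant tiles which $\varepsilon$-quasitiles arbitrarily invariant members of $\mathcal F$.

We use the modular law $|X+Y|+|X\cap Y|=|X|+|Y|$ [JL, Lemma 3.6]. Write $\partial_W(g)=|W+Wg|-|W|$. We first suppose that **$\mathcal U=G$ is a group**, and remove this assumption at the end.

### A grading

Call the members of rank one *points*. They are the modules $Rg$ with $g\in G$. Call two points equivalent if they are equal or their sum contains a third point.

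Each interval $[0,W]$ of $\mathcal F$ is a complemented modular lattice of finite length. By Birkhoff's decomposition of such lattices into irreducible projective geometries [Bir, Chapter IV], this relation is an equivalence relation, and
$$W=\bigoplus_\gamma W_\gamma.$$
Here $W_\gamma$ is the sum of the points of $W$ in the class $\gamma$, and all points of $W_\gamma$ lie in $\gamma$. The decomposition respects sums and intersections.

Left and right multiplication by elements of $G$ are automorphisms of the lattice $\mathcal F$. So the classes form a quotient group $\Gamma$ of $G$, and $W_\gamma V_s\subseteq(WV)_{\gamma s}$. Put $\operatorname{supp}W=\{\gamma:W_\gamma\neq0\}$. The quantity $e=\sup_W|W_\gamma|\in\mathbb N\cup\{\infty\}$ does not depend on $\gamma$.

The next lemma is a lattice version of Amitsur's lemma on locally linearly dependent operators. Results of that kind are used for tiling domains in [Bac].

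**Lemma 6.1.** *Let $P,T,X\in\mathcal F$, with $|T|=n\ge1$ and all points of $P$ equivalent. Suppose $|Pv+X|-|X|\ge n^2$ for every $v\in G\cap T$. Then $cT\cap X=0$ for some $c\in G\cap P$.*

*Proof.* If $T=Rv$, some basis element $c\in G$ of $P$ has $cv\notin X$, and then $cT\cap X=0$.

Assume the lemma for $n$, and let $|T|=n+1$. Suppose that $cT\cap X\neq0$ for all $c\in G\cap P$. Apply the inductive hypothesis to a member of rank $n$ inside $T$. This gives $c$ with $cT\cap X=cp$ for a point $p\subseteq T$. Put $X'=X+cT$, so that $|X'|=|X|+n$.

Choose $T'\in\mathcal F$ of rank $n$ with $p\subseteq T'\subseteq T$. Since $(n+1)^2-n\ge n^2$, induction gives $c'\in G\cap P$ with $c'T'\cap X'=0$. Consequently $Rc'\ne Rc$, and $c'T\cap X=c'q$ for a point $q\subseteq T$ with $q\neq p$.

Choose a third point $Rc''\subseteq Rc+Rc'$, and put $X''=X+c''T$. Any two of $Rc,Rc',Rc''$ have the same sum. Thus $X'+X''\supseteq X'\oplus c'T'$, and so
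$$|X'+X''|\ge|X|+2n.$$
Also $cq\subseteq c'q+c''q\subseteq X''$, while $cq\subseteq X'$ and $cq\not\subseteq X$. Hence
$$|X'\cap X''|\ge|X|+1.$$
The modular law now gives $|X''|\ge|X|+n+1$. So $c''T\cap X=0$, a contradiction. ∎

**Proposition 6.2.** *Suppose $e=\infty$. Let $T\in\mathcal F$ be nonzero and let $0<\varepsilon<1$. Every sufficiently invariant $W$ contains a direct sum of translates $cT$, with $c\in G$, of rank at least $(1-\varepsilon)|W|$.*

*Proof.* Put $n=|T|$ and $K=\operatorname{supp}T$. Choose an integer $q>(n^2+n)/\varepsilon$, and $Q\in\mathcal F$ with $|Q_s|\ge q$ for all $s\in KK^{-1}$. Let $v_1,\dots,v_r\in G$ be a basis of $QT$, and put
$$Y=\bigcap_iWv_i^{-1},\qquad P=YQ.$$
Then $PT\subseteq W$ and $|Y|\ge|W|-\sum_i\partial_W(v_i)$.

For $\gamma\in\operatorname{supp}Y$, put $h_\gamma=\max(|Y_\gamma|,q)$ and $m_\gamma=\lfloor(h_\gamma-n^2)/n\rfloor$. For other $\gamma$, put $m_\gamma=0$. Since $P_{\beta s}\supseteq Y_\beta Q_s$, we have $|P_\gamma|\ge h_\beta$ whenever $\beta\in\operatorname{supp}Y$ and $\gamma\in\beta KK^{-1}$. The set $KK^{-1}$ is symmetric and contains $1$, so
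$$nm_\beta\le|P_\gamma|-n^2\qquad(\gamma\in\operatorname{supp}Y,\ \beta\in\gamma KK^{-1}).\tag{6.1}$$

We choose $m_\gamma$ centres in $G\cap P_\gamma$ for each $\gamma$, one at a time, keeping the translates of $T$ independent. Let $X$ be the sum of the translates chosen so far, and suppose another centre is needed in $P_\gamma$. For $s\in K$, (6.1) gives
$$|X_{\gamma s}|\le\sum_{s'\in K}m_{\gamma ss'^{-1}}|T_{s'}|\le|P_\gamma|-n^2.$$
If $v\in G\cap T$ has class $s$, then $P_\gamma v\cap X\subseteq X_{\gamma s}$. Therefore $|P_\gamma v+X|-|X|\ge n^2$, and Lemma 6.1 supplies the next centre.

The resulting direct sum lies in $W$ and has rank
$$n\sum_\gamma m_\gamma\ge\Big(1-\frac{n^2+n}{q}\Big)|Y|.$$
This is at least $(1-\varepsilon)|W|$ when $W$ is sufficiently invariant. ∎

**Proposition 6.3.** *If $\mathcal U=G$ is a group, the weak quasitiling property holds, except that the centres may lie outside $W$. For fixed $V$ and $\varepsilon$, only finitely many subtiles are needed.*

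*Proof.* If $e=\infty$, apply Proposition 6.2 to any $(V,\varepsilon)$-invariant tile.

Suppose $e<\infty$. Then the sum $S_\gamma$ of all points in the class $\gamma$ belongs to $\mathcal F$ and has rank $e$. For finite $F\subseteq\Gamma$, put $S_F=\bigoplus_{\gamma\in F}S_\gamma$. Writing $\bar g$ for the class of $g$, we have
$$|S_F|=e|F|,\qquad gS_F=S_{\bar gF},\qquad S_FV=S_{F\cdot\operatorname{supp}V}.$$
The group $\Gamma$ is amenable by Reiter's criterion, because
$$\sum_\gamma\big|\,|W_\gamma|-|W_{\gamma\bar g^{-1}}|\,\big|\le2\partial_W(g).$$

By the Ornstein–Weiss theorem ([OW]; see [JL, Theorem 7.1]), there are finite sets $F_1,\dots,F_l\subseteq\Gamma$, as invariant as we wish, that $\varepsilon$-quasitile every sufficiently invariant finite $F\subseteq\Gamma$. For sets, quasitiling is defined as above with cardinality, disjointness and union in place of rank, independence and sum. Lift the centres to $G$. Then the modules $S_{F_j}$ quasitile $S_F$, and all subtiles have the form $S_{F'}$ with $F'\subseteq F_j$. ∎

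### Proof of Theorem C

Now let $\mathcal U$ be arbitrary. We may replace it by $R^\times\mathcal U$. Multiplying a centre by a unit of $R$ changes neither its translates nor its membership in $W$.

*Localization.* Let $a,b\in\mathcal U$. For sufficiently invariant $W$, the modular law gives $Wa\cap Wb\neq0$, so this module contains some $z\in\mathcal U$. By normality, $\{x:xa\in Rz\}$ is a member of $\mathcal F$ of rank one, say $Rg$ with $g\in\mathcal U$. Then $Rz=Rga$, so $z$ is a unit multiple of $ga$ and lies in $\mathcal Ua$. Likewise $z\in\mathcal Ub$.

Thus any two elements of $\mathcal U$ have a common left multiple. Given $s=\sum r_ig_i\in S$ with $g_i\in\mathcal U$, and given $b\in\mathcal U$, we can therefore find $h\in\mathcal U$ with $hg_i\in\mathcal Ub$ for all $i$. Then $hs\in Sb$. So $\mathcal U$ is a left Ore set of non-zero-divisors.

In $S'=\mathcal U^{-1}S\supseteq S$, consider the group $G=\mathcal U^{-1}\mathcal U$ and the family $\mathcal F'=\bigcup_{g\in\mathcal U}g^{-1}\mathcal F$. Finitely many members of $\mathcal F'$ and elements of $G$ can be moved into $\mathcal F$ and $\mathcal U$ by left multiplication by a single element of $\mathcal U$. Hence $(\mathcal F',G)$ inherits the algebraic axioms of a normal system. It is a Følner system because the modular law gives
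$$\partial_W(g^{-1})=\partial_W(g),\qquad\partial_W(gh)\le\partial_W(g)+\partial_W(h),$$
and $|W+WV|-|W|\le\sum_i\partial_W(v_i)$ for a basis $(v_i)$ of $V$ in $G$.

*Returning to $\mathcal F$.* Given $V\in\mathcal F$ and $\varepsilon$, apply Proposition 6.3 to $\mathcal F'$ with parameter $\varepsilon/2$. Choose $g\in\mathcal U$ that moves all tiles and subtiles into $\mathcal F$. Replace them by their left translates by $g$, and replace each centre $c$ by $cg^{-1}$. Left translation preserves $(V,\varepsilon)$-invariance.

Pick $z_j\in\mathcal U\cap T_j$. If $W\in\mathcal F'$ is quasitiled, all its centres lie in
$$W^+=W+\sum_jWz_j^{-1}.$$
As $W$ becomes more and more invariant, so does $W^+$, and $|W^+|/|W|\to1$. So we obtain arbitrarily invariant modules $W^+$ that are $\varepsilon$-quasitiled with centres in $G\cap W^+$.

Finally, multiply $W^+$ and all centres on the left by one element of $\mathcal U$ that moves them into $\mathcal F$ and $\mathcal U$. This preserves the invariance and the quasitiling, and leaves the tiles unchanged. ∎
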